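\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\per}{{L\textup{-per}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[The critical period for stable segregation]{The critical period for stable segregated coexistence in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a strongly competitive Lotka--Volterra system in one-dimensional periodic media, together with its segregated scalar limit. Stable periodic coexistence is known to be impossible for small periods and possible for large ones. We find the exact threshold. Given upper bounds on the growth rates, some medium of period $L$ carries a linearly stable segregated state with $2n$ interfaces per period if and only if $L>nL^\star$. Here $L^\star$ is the value of a convex minimization problem in three real variables. The critical profile is unique, and the same threshold holds for the system when the competition is strong.
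\end{abstract}

\keywords{Competition--diffusion system, periodic media, segregation, stability, critical period.}
\subjclass[2020]{35B10, 35B35, 35K57, 92D25.}
\maketitle

\section{Introduction}

We determine the periods for which the equations
\begin{equation}\label{eq:par}
\partial_t z-\partial_{xx}z=f(z,x)\qquad\text{and}\qquad\partial_t(\sigma(z)z)-\partial_{xx}z=f(z,x)
\end{equation}
can have a stable, periodic, sign-changing steady state. Here
\[
f(z,x)=\mu_1(x)\Big(1-\frac z\alpha\Big)z^+-\frac{\mu_2(x)}{d}\Big(1+\frac zd\Big)z^-,\qquad \sigma(z)=\mathbf 1_{z>0}+\frac1d\mathbf 1_{z<0},
\]
with $z^\pm=\max(\pm z,0)$, constants $\alpha,d>0$ and nonnegative $L$-periodic growth rates $\mu_1,\mu_2$. In both cases the steady states solve
\begin{equation}\label{eq:ell}
-z''=f(z,x).
\end{equation}

We answer the same question for the competition--diffusion system with stationary problem
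\begin{equation}\label{eq:sys}
\begin{cases}
-u_1''=\mu_1(1-u_1)u_1-k\omega u_1u_2,\\
-du_2''=\mu_2(1-u_2)u_2-\alpha k\omega u_1u_2,
\end{cases}
\end{equation}
where $\omega$ is bounded, $L$-periodic and positive almost everywhere, and $k$ is large. Equation \eqref{eq:ell} describes the limits of $\alpha u_1-du_2$ as $k\to+\infty$.

Girardin \cite{G} ruled out stable coexistence for small $L$. Girardin and Zilio \cite{GZ} then constructed stable states in certain patchy media, for $L$ larger than a non-explicit constant. We close the gap between these two results.

\subsection{Notions of stability}
Fix $M_1,M_2>0$. A \emph{medium} is a pair of measurable functions on $\R$ with $0\le\mu_i\le M_i$. It is \emph{positive} if $\mu_1,\mu_2>0$ almost everywhere. The set of $L$-periodic media is denoted by $\M_L$.

By uniqueness for the Cauchy problem, a nonzero solution $z$ of \eqref{eq:ell} has only simple zeros. If $z$ is periodic and changes sign, then $-d<z<\alpha$ by the maximum principle. We set
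\[
q_z=\mu_1\Big(1-\frac{2z}\alpha\Big)\mathbf 1_{z>0}+\frac{\mu_2}d\Big(1+\frac{2z}d\Big)\mathbf 1_{z<0},\qquad Q_z(\varphi)=\int_0^L(\varphi')^2-q_z\varphi^2 .
\]
The principal eigenvalues attached in \cite{GZ} to the two equations \eqref{eq:par} are the minima over $H^1_\per$ of $Q_z(\varphi)/\int_0^L\varphi^2$ and of $Q_z(\varphi)/\int_0^L\sigma(z)\varphi^2$. They have the same sign. We denote the second one by $\lambda(z)$.

A \emph{coexistence state} is an $L$-periodic solution of \eqref{eq:sys} with $u_1,u_2>0$. Its \emph{interfaces} are the zeros of $\alpha u_1-du_2$ in $[0,L)$. Its principal eigenvalue is that of the linearized system in cooperative form, written in \eqref{eq:eig} below.

In both settings, a solution is called \emph{linearly stable}, \emph{semistable} or \emph{unstable} when its principal eigenvalue is respectively positive, nonnegative or negative.

\subsection{Main results}
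We first define the critical period. Let
\[
g(u)=u(1-u),\qquad G(u)=\frac{u^2}2-\frac{u^3}3,\qquad \T=\{(s,\eta)\mid 0<\sqrt3\,s<\eta\le1\}.
\]
To a point $X=(s,\eta)$ of the triangle $\T$ we associate $a$, $e$ and $0\le\nu<b<1$ through
\[
a=\frac s\eta,\qquad e=\frac{a^2}2=G(b),\qquad G(\nu)=e-\frac{s^2}2 .
\]
Let $w$ and $\phi$ solve
\[
-w''=g(w),\quad -\phi''=g'(w)\phi,\qquad (w,w',\phi,\phi')(0)=(b,0,1,0).
\]
Let $R>0$ be the first point where $w=\nu$, so that $w'(R)=-s$. We define
\[
\tau(X)=R+\frac\nu s,\qquad \rho(X)=\frac{\phi'(R)}{\phi(R)+\frac\nu s\phi'(R)} .
\]
The last denominator is positive by Lemma \ref{lem:jacobi}. The functions $\tau$ and $\rho$ contain no parameter. The data of the problem enter through
\[
A_1=\alpha,\quad A_2=d,\qquad \ell_1=\frac1{\sqrt{M_1}},\quad \ell_2=\sqrt{\frac d{M_2}},\qquad c_i=\frac{A_i}{\ell_i},
\]
and through the following functions of $(X_1,X_2)\in\T^2$:
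\[
\Lambda=2\ell_1\tau(X_1)+2\ell_2\tau(X_2),\qquad D=c_1s_1-c_2s_2,\qquad S=\frac{\rho(X_1)}{\ell_1}+\frac{\rho(X_2)}{\ell_2}.
\]
The \emph{critical period} is
\begin{equation}\label{eq:Lstar}
L^\star=\min\{\Lambda\mid D=0,\ S\ge0\}.
\end{equation}
We will show that this problem is convex, that it has exactly one minimizer, and that
\begin{equation}\label{eq:size}
\pi\ell<L^\star<30\,\ell,\qquad\text{where }\ \ell=\max\Big\{\ell_1,\ \ell_2,\ \ell_1\sqrt{d/\alpha},\ \ell_2\sqrt{\alpha/d}\Big\}.
\end{equation}

Given $r_0,r_1,r_2>0$ with sum $\frac12$, the \emph{patchy medium} $(\mu_1^L,\mu_2^L)$ of \cite{GZ} is
\[
\mu_1^L=M_1\mathbf 1_{[-r_1L,r_1L]+L\mathbb Z},\qquad \mu_2^L=M_2\mathbf 1_{[-r_2L,r_2L]+\frac L2+L\mathbb Z}.
\]

\begin{thm}\label{thm:scalar}
Let $L>0$ and let $n\ge1$ be an integer.
\begin{enumerate}
\item If $L>nL^\star$, there exists $(r_0,r_1,r_2)$ such that, in the medium $(\mu_1^{L/n},\mu_2^{L/n})$, equation \eqref{eq:ell} has a linearly stable $L$-periodic solution with exactly $2n$ zeros per period. The same holds in an $L^1_\per$-neighborhood of this medium.
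\item If $L<nL^\star$, then in every medium of $\M_L$, every sign-changing $L$-periodic solution with at least $2n$ zeros per period is unstable.
\item If $L=nL^\star$, then up to translation there is exactly one sign-changing function with at least $2n$ zeros per period which is a semistable $L$-periodic solution in some medium of $\M_L$. Its principal eigenvalue is zero, and the medium cannot be positive.
\end{enumerate}
\end{thm}

Requiring smooth, positive and proportional growth rates does not change the threshold.

\begin{cor}\label{cor:smooth}
The following are equivalent:
\begin{enumerate}
\item $L>L^\star$;
\item in some medium of $\M_L$, \eqref{eq:ell} has a linearly stable, sign-changing, $L$-periodic solution;
\item this happens in a medium $(M_1m,M_2m)$ with $m\in\mathscr C^\infty_\per(\R,(0,1))$.
\end{enumerate}
\end{cor}

The second main result transfers the threshold to the system.

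\begin{thm}\label{thm:system}
Fix $L>0$ and $\omega$.
\begin{enumerate}
\item If $n\ge1$ and $L>nL^\star$, there is a smooth positive medium in $\M_L$ in which, for all large $k$, \eqref{eq:sys} has a linearly stable coexistence state with $2n$ interfaces.
\item There is $k^\star$, independent of the medium in $\M_L$, such that for $k>k^\star$ every semistable coexistence state has $2n$ interfaces for some integer $n$ with $1\le n\le L/L^\star$. In a given positive medium, $n<L/L^\star$ once $k$ is large enough.
\end{enumerate}
In particular, some positive medium of $\M_L$ carries a linearly stable coexistence state for all large $k$ if and only if $L>L^\star$.
\end{thm}

\subsection{Discussion and comparison with known results}
The closest results are those of \cite{G,GZ}. In \cite[Theorem 1.2]{G}, which covers more general reaction terms, all coexistence states are shown to be unstable for large $k$ when
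\[
L<\pi(\ell_1+\ell_2).
\]
This condition excludes sign-changing periodic solutions of \eqref{eq:ell} altogether, stable or not. We will see that $L^\star>\pi(\ell_1+\ell_2)$ always holds. By \eqref{eq:size}, the ratio of these two numbers is unbounded as $\alpha\to0$ or $\alpha\to+\infty$.

When $\alpha=d$ and $\ell_1=\ell_2$, the minimizer is symmetric because it is unique, and \eqref{eq:Lstar} reduces to
\[
L^\star=4\ell_1\min\{R+\nu/s\mid\phi'(R)=0\}.
\]
A non-rigorous numerical evaluation, not used below, gives $L^\star\approx9.5\,\ell_1$, against $2\pi\ell_1$ for the condition of \cite{G}.

In the other direction, \cite[Theorems 1.1 and 1.3]{GZ} provide, for each $(r_0,r_1,r_2)$, stable states when $L$ exceeds some $\underline L$. The estimation of $\underline L$ is left open in a remark of that paper. Theorem \ref{thm:scalar} shows that these patchy media, with suitable proportions, are optimal among all media. For prescribed proportions our estimates give an explicit $\underline L$.

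\begin{prop}\label{prop:explicit}
Let $(r_0,r_1,r_2)$ be given and assume
\[
r_0L\,\min_{i=1,2}\ c_i\tanh\frac{r_iL}{\ell_i}\ \ge\ 4(\alpha+d).
\]
Then \eqref{eq:ell} has a linearly stable, sign-changing, $L$-periodic solution for all $L$-periodic coefficients close enough in $L^1_\per$ to $(\mu_1^L,\mu_2^L)$ or to $(\mu_1^L+\mu_2^L,\mu_1^L+\mu_2^L)$.
\end{prop}

Some heterogeneity is needed for any of this: in homogeneous convex habitats, stable equilibria are constant \cite{KW}. For smooth bistable equations, slowly varying media have been studied at length. See \cite{AMP} for stable transition layers, \cite{DHZ} for conditions excluding stable intermediate periodic states, and \cite{DLX} for a recent description of pinned and moving fronts. Those results are asymptotic in the period. Theorem \ref{thm:scalar} is closer in spirit to sharp Lyapunov inequalities for linear equations (see \cite{CV}), except that our potential $q_z$ depends on an unknown solution.

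Several tools are borrowed. The gluing of logistic and affine pieces, the use of the implicit function theorem and the passage to the limit in the sum of the eigenfunction components come from \cite{GZ}. The instability of vanishing coexistence states was first proved in \cite{G}. We give complete proofs, since we need versions that are uniform in the medium. The main new ingredients are a comparison lemma (Lemma \ref{lem:comp}) and the convexity of $\tau$ and $-\rho$ in the coordinates $(s,\eta)$.

Ecologically, a stable mosaic of territories needs on average a length $L^\star/2$ per territory. The tightest arrangement has maximal growth in the core of each territory and none in a buffer zone at each border. Note that $L^\star$ is a threshold for the class $\M_L$. A particular medium, such as a constant one, may have no stable segregated state at any period.

\subsection{What about non-periodic media?}
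The bound on the density of interfaces does not require periodicity.

\begin{thm}\label{thm:line}
There is $C=C(\alpha,d,M_1,M_2)$ with the following property. In any medium, let $z:\R\to(-d,\alpha)$ be a nonzero solution of \eqref{eq:ell} such that $\int_\R(\varphi')^2-q_z\varphi^2\ge0$ for all compactly supported $\varphi\in H^1(\R)$. Then every bounded interval $I$ contains at most $2|I|/L^\star+C$ zeros of $z$. The factor $2/L^\star$ is optimal.
\end{thm}

\subsection{Structure of the paper}
All statements on the scalar equation are proved in Section \ref{sec:scalar}. Theorem \ref{thm:system} is deduced from them in Section \ref{sec:system}, by compactness and comparison arguments.

\section{The segregated bistable equation}\label{sec:scalar}

We cut a solution at its zeros and extrema and compare each piece with a model piece. Convexity then allows us to average the model pieces.

\subsection{Linearization along a monotone arc}
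An \emph{arc} is a function $u\in W^{2,\infty}(0,T)$ such that, for some measurable $0\le m\le1$,
\[
-u''=mg(u),\qquad 0<u<1\ \text{ in }[0,T),\qquad u'(0)=0,\quad u(T)=0 .
\]
Its quadratic form is $\mathcal Q_u(\varphi)=\int_0^T(\varphi')^2-mg'(u)\varphi^2$. Set $s=-u'(T)$ and $e=G(u(0))$. The function $p=-u'$ is nondecreasing, and $(p^2/2+G(u))'=(1-m)g(u)u'\le0$. Hence
\begin{equation}\label{eq:speed}
0\le p\le s,\qquad G(u)\le e-p^2/2 .
\end{equation}
In particular $X=(s,s/\sqrt{2e})$ belongs to $\T$. We call it the \emph{parameter} of the arc. For fixed $e$, it is linear in $s$.

Conversely, given $X\in\T$, we keep $w$ and $\phi$ on $[0,R]$ and continue them along their tangent lines on $[R,\tau]$. Then $w$ is an arc with parameter $X$, length $\tau$ and $m=\mathbf 1_{[0,R]}$, called the \emph{model arc}. Moreover $-\phi''=mg'(w)\phi$ and $\rho=\phi'(\tau)/\phi(\tau)$.

\begin{lem}\label{lem:jacobi}
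The function $\phi$ is positive in $[0,\tau]$ and, for all $\varphi\in H^1(0,\tau)$,
\begin{equation}\label{eq:jacobi}
\mathcal Q_w(\varphi)=\rho\,\varphi(\tau)^2+\int_0^\tau\Big(\varphi'-\frac{\phi'}\phi\varphi\Big)^2 .
\end{equation}
If $\nu=0$, then $\rho<0$.
\end{lem}

\begin{proof}
We have $(w\phi'-w'\phi)'=mw^2\phi$. At a first zero $y_0\le\tau$ of $\phi$ this would give $w(y_0)\phi'(y_0)>0$, which is absurd. Formula \eqref{eq:jacobi} is Jacobi's identity, obtained by expanding the square and integrating by parts. Finally, $\phi w''-\phi'w'$ is constant in $[0,R]$. If $\nu=0$, this yields $s\phi'(R)=-g(b)<0$.
\end{proof}

It follows that $\tau$ and $\rho$ are continuous in $\T$ and smooth in its interior.

We now use test functions of the form $h(u)$, with $h\in\mathscr H=\{h\in\mathscr C^1([0,1])\mid h(0)=1\}$. For $v\in(0,1)$ and $X\in\T$, define $\Pi_h$ and $J_h$ by
\[
\Pi_h(G(v))=\int_0^v(h')^2-\frac{g'(v)}{g(v)}h(v)^2,\qquad J_h(X)=\int_0^s\Pi_h\Big(e-\frac{p^2}2\Big)\dd p .
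\]
The last integral converges because $\Pi_h(E)=O(E^{-1/2})$ as $E\to0$. Writing $h=g\chi$ and using $g''=-2$, we find
\begin{equation}\label{eq:K}
\Pi_h'(G(v))=g(v)\chi'(v)^2+2\chi(v)^2\ge0 .
\end{equation}
In particular, \emph{for fixed $e$, $J_h$ is a concave function of $s$}.

\begin{lem}\label{lem:comp}
Let $u$ be an arc with length $T$ and parameter $X$.
\begin{enumerate}
\item $T\ge\tau(X)$, with equality only for the model arc.
\item $\mathcal Q_u(h(u))\le J_h(X)$ for all $h\in\mathscr H$, and $\rho(X)=\min_{h\in\mathscr H}J_h(X)$.
\item For fixed $s$, $\rho$ is strictly increasing in $e$. Moreover,
\begin{equation}\label{eq:rhobounds}
s\,\frac{2\nu-1}{\nu^2}\le\rho\le s\,\frac{2b-1}{b^2},
\end{equation}
where the lower bound is $-\infty$ if $\nu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At height $v$, the model arc has speed $p_X(v)=\min(s,\sqrt{2e-2G(v)})$. By \eqref{eq:speed},
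\begin{equation}\label{eq:tau}
\tau=\int_0^b\frac{\dd v}{p_X(v)}=\int_{\{u<b\}}\frac{p}{p_X(u)}\le T .
\end{equation}
Equality forces $u<b$ in $(0,T]$ and $-u'=p_X(u)$, that is $u=w$.

(2) Since $p(0)=0$ and $u(T)=0$, an integration by parts gives
\[
\int_0^Tp^2h'(u)^2=\int_0^Tp'\int_0^u(h')^2 .
\]
Also $m=p'/g(u)$. Therefore, by \eqref{eq:speed} and \eqref{eq:K},
\[
\mathcal Q_u(h(u))=\int_0^T\Pi_h(G(u))\,p'\le\int_0^T\Pi_h\Big(e-\frac{p^2}2\Big)p'=J_h(X).
\]
This is an equality for the model arc, so $J_h(X)\ge\rho(X)$ by \eqref{eq:jacobi}. The value $\rho(X)$ is attained when $h(w)=\phi/\phi(\tau)$. This relation defines a positive function $h$ on $[0,b]$, which is $\mathscr C^1$ because $\phi'/w'$ has a finite limit at $0$. Any extension of it in $\mathscr H$ will be called \emph{optimal} for $X$.

(3) Let $h$ be optimal for $X$. By \eqref{eq:K}, $\Pi_h$ is strictly increasing in $(0,e]$. If $\tilde X$ has the same $s$ and a smaller $e$, then $\rho(\tilde X)\le J_h(\tilde X)<J_h(X)=\rho(X)$.

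Next, $s\Pi_h(G(\nu))\le J_h(X)\le s\Pi_h(G(b))$ for all $h\in\mathscr H$. For a given value $t=h(v)$, the quantity $\Pi_h(G(v))$ is least when $h$ is affine. Hence
\[
\min_{h\in\mathscr H}\Pi_h(G(v))=\min_{t\in\R}\Big[\frac{(t-1)^2}v-\frac{1-2v}{v(1-v)}t^2\Big]=\frac{2v-1}{v^2},
\]
and \eqref{eq:rhobounds} follows.
\end{proof}

\subsection{Convexity}
We start with an elementary estimate. If $\nu>0$, the function $\xi=-w'/g(w)$ satisfies $\xi(0)=0$ and $\xi'=1+g'(w)\xi^2\ge1-\xi^2$ in $[0,R]$. Consequently,
\begin{equation}\label{eq:tanh}
\xi(y)\ge\tanh y\ \text{ in }[0,R],\qquad\text{and in particular}\quad s\ge g(\nu)\tanh R .
\end{equation}

\begin{lem}\label{lem:tau}
The function $\tau$ is strictly convex in $\T$ and larger than $\pi/2$. For fixed $s$ it is strictly increasing in $e$. It tends to $+\infty$ as $e\to\frac16$, uniformly in $s$.
\end{lem}

\begin{proof}
Let $U$ be the inverse of $u\mapsto\sqrt{2G(u)}=u\sqrt{1-2u/3}$ on $[0,1)$. With $u=U(t)$, successive differentiations give $U'(t)=t/g(u)$, $U'(0)=1$ and
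\begin{equation}\label{eq:U}
\frac{tU''}{U'}=\gamma(u):=\frac13\Big(\frac1{(1-u)^2}-1\Big),\qquad \frac{t^2U'''}{U'}=\Big(4-\frac1{(2-u)^2}\Big)\gamma(u)^2\ge3\gamma(u)^2 .
\end{equation}
Let $r_*=\sqrt{1-\eta^2}$. The substitution $v=U(ar)$ in \eqref{eq:tau} yields
\[
\tau=\int_0^1U'(ar)\max\Big(\frac1\eta,\frac1{\sqrt{1-r^2}}\Big)\dd r=\frac H\eta+R,
\]
where
\[
H=\frac{U(ar_*)}a,\qquad R=\int_{r_*}^1\frac{U'(ar)}{\sqrt{1-r^2}}\dd r .
\]
This shows that $\tau>\pi/2$, that $\tau$ increases with $e$ for fixed $s$, and that $\tau$ is strictly convex on the edge $\eta=1$. The divergence as $e\to\frac16$ follows from $\tau\ge\int_0^b(2e-2G)^{-1/2}$ and Fatou's lemma. It remains to prove that the Hessian of $\tau$ is positive definite in the interior of $\T$.

We denote by subscripts the partial derivatives in the variables $(a,\eta)$. Then $\tau_\eta=-H/\eta^2$ and $H_\eta=-s/g(\nu)$. Along a straight line of the $(s,\eta)$-plane, write $\dot\eta=\beta\eta$ and $\dot a=v$. Since $a\eta$ is affine, $\ddot a=-2\beta v$. The chain rule gives
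\begin{equation}\label{eq:ddtau}
\ddot\tau=\frac1\eta\big(H_{aa}v^2-4H_a\beta v+2H\beta^2\big)+\Big(R_{aa}v^2-2R_a\beta v+\frac s{g(\nu)}\beta^2\Big).
\end{equation}
As $U$ is convex, $1/H=r_*^{-1}\sqrt{1-2U(ar_*)/3}$ is concave in $a$. This means $HH_{aa}\ge2H_a^2$, so the first quadratic form in \eqref{eq:ddtau} is nonnegative.

For the second one, set $\Gamma=\gamma(w)$ on $[0,R]$. By \eqref{eq:U},
\[
aR_a=\int_0^R\Gamma,\qquad a^2R_{aa}\ge3\int_0^R\Gamma^2 .
\]
By \eqref{eq:tanh}, $-\Gamma'/\Gamma=2\xi/(2-w)\ge\tanh y$, so $\Gamma\cosh y$ is nonincreasing. We apply Chebyshev's integral inequality to $\Gamma\cosh y$ and $\sech y$ with the measure $\sech y\dd y$, and then the Cauchy--Schwarz inequality:
\[
\tanh R\int_0^R\Gamma\le\arcsin(\tanh R)\int_0^R\Gamma\sech y\le\frac\pi2(\tanh R)^{3/2}\Big(\int_0^R\Gamma^2\Big)^{1/2}.
\]
Using \eqref{eq:tanh} again, we obtain
\[
R_a^2\le\frac{\pi^2}{12}\,R_{aa}\tanh R<R_{aa}\,\frac s{g(\nu)} .
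\]
Hence the second form in \eqref{eq:ddtau} is positive definite.
\end{proof}

\begin{lem}\label{lem:rho}
The function $\rho$ is concave in $\T$.
\end{lem}

\begin{proof}
Fix an interior point $X=(s,\eta)$, so that $\nu>0$. Let $h=g\chi$ be optimal for $X$, and set $\chi_0=\chi(b)>0$ and $K=g(\chi')^2+2\chi^2$. Along lines through $X$, we will touch $\rho$ from above by functions with nonpositive second derivative.

\emph{Step 1: estimates on $\chi$.} For $v\in(\nu,b)$, let $p=\sqrt{2e-2G(v)}$, so that $pp'=-g$. In this interval the equation for $\phi$ becomes
\[
(pg^2\chi')'=2pg\chi,
\]
and $pg^2\chi'$ vanishes at $b$. Therefore $\chi'<0$ and
\[
-pg^2\chi'=\int_v^b2pg\chi\le\chi\int_v^b2pg=\frac23p^3\chi,\qquad\text{that is}\quad|\chi'|\le\frac{2p^2}{3g^2}\chi .
\]
Eliminating $\chi''$ by means of the equation, we find
\[
K'=\chi'\Big(8\chi-3g'\chi'+\frac{2g^2}{p^2}\chi'\Big).
\]
Since $p^2\le\frac13-2G(v)=\frac13(1-v)^2(1+2v)$, we have $(2v-1)p^2\le g^2$. The parenthesis is thus bounded and at least $(8-2-\frac43)\chi\ge4\chi_0$. Hence
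\begin{equation}\label{eq:Kchi}
-K'\ge-4\chi_0\chi'\ge0\ \text{ in }(\nu,b),\qquad K(b)=2\chi_0^2 .
\end{equation}
As $\chi'(b)=0$, we may take $\chi=\chi_0$ in $[b,1]$. In $[0,\nu]$, $h$ is affine. It follows that $\Pi_h'=K\circ G^{-1}$ is Lipschitz continuous near $[G(\nu),e]$ and smooth in $(G(\nu),e)$.

\emph{Step 2: second variation.} For $\beta\in\R$, consider the line
\[
X_t=\big(s(1+\beta t),\ \eta(1+(\beta-1)t)\big).
\]
These lines cover every direction but one. It thus suffices to show that $t\mapsto\rho(X_t)$ has a nonpositive second derivative at $0$.

By \eqref{eq:K} and the definition of $\Pi_h$, for all $\delta\in\R$,
\[
\Pi_{h-\delta g}(E)=\Pi_h(E)-2\delta B(E)+2\delta^2E,
\]
where $B$ is a $\mathscr C^1$ function with $B'\circ G=2\chi$. Since $h$ minimizes $J_h(X)$, we have $\int_0^sB(e-p^2/2)\dd p=0$.

Take $\delta=\frac32\chi_0$ and $j(t)=J_{h-\delta tg}(X_t)$. By Lemma \ref{lem:comp}, $j(t)\ge\rho(X_t)$, with equality at $t=0$. Explicitly,
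\[
j(t)=a(1+\beta t)\int_0^\eta\big[\Pi_h(E_t)-2\delta tB(E_t)+2\delta^2t^2E_t\big]\dd r,
\]
where
\[
E_t(r)=\frac{a^2}2(1+\beta t)^2\Big(\frac1{(1+(\beta-1)t)^2}-r^2\Big).
\]
At $t=0$ we have
\[
E=\frac{a^2}2(1-r^2),\qquad \dot E=a^2(1-\beta r^2),\qquad \ddot E+2\beta\dot E=3a^2(1-\beta^2r^2).
\]
From now on $K$ and $\chi$ are regarded as functions of $r\in[0,\eta]$, through $G(v)=E$. Then $\Pi_h''(E)=-K_r/(a^2r)$, and \eqref{eq:Kchi} reads $K_r\ge4\chi_0\chi_r\ge0$, with $K=2\chi_0^2$ and $\chi=\chi_0$ at $r=0$.

By dominated convergence, and because the integral of $B(E)$ vanishes,
\[
j(t)=j(0)+j'(0)t-\tfrac12a^3\,\mathcal I\,t^2+o(t^2),
\]
where
\[
\mathcal I=\int_0^\eta\Big[\frac{K_r}r(1-\beta r^2)^2-3K(1-\beta^2r^2)+12\chi_0\chi(1-\beta r^2)-\frac92\chi_0^2(1-r^2)\Big]\dd r .
\]

\emph{Step 3: $\mathcal I$ is nonnegative.} We write $K=2\chi_0^2+\int_0^rK_r$ and $\chi=\chi_0+\int_0^r\chi_r$ and exchange the integrals. This gives
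\[
\mathcal I=\chi_0^2\int_0^\eta\Big[\frac32(1-r^2)+6r^2(\beta-1)^2\Big]\dd r+\int_0^\eta\big[Y_1K_r+4\chi_0Y_2\chi_r\big]\dd r,
\]
where
\[
Y_1=\frac{(1-\beta r^2)^2}r+\beta^2(\eta^3-r^3)-3(\eta-r),\qquad Y_2=3(\eta-r)-\beta(\eta^3-r^3).
\]
Minimizing in $\beta$ and using $\eta^2+\eta r+r^2\ge3\eta r\ge3\eta^3r$, we get
\[
Y_1=\frac1r-2\beta r+\beta^2\eta^3-3(\eta-r)\ge\frac{\eta^3-r^3}{\eta^3r}-3(\eta-r)\ge0 .
\]
If $\beta\le1$, then $Y_2\ge0$. If $\beta\ge1$, then
\[
Y_1+Y_2=\frac{(1-\beta r^2)^2}r+(\beta^2-\beta)(\eta^3-r^3)\ge0 .
\]
In both cases,
\[
Y_1K_r+4\chi_0Y_2\chi_r=Y_1(K_r-4\chi_0\chi_r)+4\chi_0\chi_r(Y_1+Y_2)\ge0 .
\]
Thus $\mathcal I\ge0$. Hence $\rho$ is concave in the interior of $\T$, and in $\T$ by continuity.
\end{proof}

\subsection{The critical period}

\begin{prop}\label{prop:min}
Problem \eqref{eq:Lstar} has a unique minimizer $(X_1^\star,X_2^\star)$. At this point $S=0$ and $\nu_1+\nu_2>0$. Moreover $L^\star>\pi(\ell_1+\ell_2)$ and \eqref{eq:size} holds.
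\end{prop}

\begin{proof}
When $D=0$ we write $P=c_1s_1=c_2s_2$, so that $s_i/\ell_i=P/A_i$.

\emph{Upper bound.} For $\{i,j\}=\{1,2\}$, choose
\[
\frac1{\nu_i}=1+\sqrt{\frac{\alpha+d}{2A_j}},\qquad P=\frac13\min(c_1\nu_1,c_2\nu_2).
\]
Then $\nu_i<\frac35$ and $s_i\le\nu_i/3$. Hence $G(\nu_i)+s_i^2/2<G(\frac34)$, and these values define points $X_i\in\T$ with $b_i<\frac34$. By \eqref{eq:rhobounds},
\[
S\ge\frac P\alpha\Big(1-\frac{\alpha+d}{2d}\Big)+\frac Pd\Big(1-\frac{\alpha+d}{2\alpha}\Big)=0,
\]
so the pair is admissible. From $s_i=\int_0^{R_i}g(w_i)\ge R_i\nu_i/4$ we deduce $\tau(X_i)\le\frac{13}9\nu_i/s_i$. Also $A_j\nu_j/(A_i\nu_i)\le(1+\sqrt2)\sqrt{A_j/A_i}$. If $i$ is such that $P=c_i\nu_i/3$, then
\[
\Lambda\le\frac{26}9\,\frac{A_1\nu_1+A_2\nu_2}P=\frac{26}3\,\ell_i\Big(1+\frac{A_j\nu_j}{A_i\nu_i}\Big)\le\frac{26}3(2+\sqrt2)\,\ell<30\,\ell .
\]

\emph{Lower bounds.} Consider any admissible pair. Lemma \ref{lem:tau} gives $\Lambda>\pi(\ell_1+\ell_2)$. Set $B_i=A_ib_i$. By \eqref{eq:rhobounds} and $S\ge0$,
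\[
\frac2{B_1}+\frac2{B_2}\ge\frac\alpha{B_1^2}+\frac d{B_2^2}\ge\frac{2\sqrt{\alpha d}}{B_1B_2},
\]
that is $B_1+B_2\ge\sqrt{\alpha d}$. Since $\tau\ge b/s$ and $s<1/\sqrt3$,
\begin{equation}\label{eq:lower}
\Lambda\ge\frac{2\sqrt{\alpha d}}P>2\sqrt3\,\max\big(\ell_1\sqrt{d/\alpha},\ \ell_2\sqrt{\alpha/d}\big).
\end{equation}
Altogether, $\Lambda>\pi\ell$.

\emph{The minimizer.} Along a minimizing sequence, $s_i$ stays away from $0$ by \eqref{eq:lower}, and $e_i$ stays away from $\frac16$ by Lemma \ref{lem:tau}. So a minimizer exists. It is unique because $\Lambda$ is strictly convex, $D$ is linear and $S$ is concave. By Lemma \ref{lem:jacobi}, $S\ge0$ requires $\nu_i>0$ for some $i$. If $S$ were positive, we could decrease $e_i$ slightly with $s_i$ fixed, and this would decrease $\Lambda$.
\end{proof}

\subsection{Nonexistence below the threshold}

\begin{prop}\label{prop:average}
In any medium, let $z$ be a nonzero solution of \eqref{eq:ell} with values in $(-d,\alpha)$, and let $x_0<\dots<x_{2n}$ be consecutive zeros of $z$, with $n\ge1$. Then there exist $(X_1,X_2)\in\T^2$ and $\varphi\in H^1(x_0,x_{2n})$, equal to $1$ at every $x_j$, such that
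\[
x_{2n}-x_0\ge n\Lambda,\qquad \int_{x_0}^{x_{2n}}(\varphi')^2-q_z\varphi^2\le2nS,\qquad 2n|D|=|z'(x_{2n})-z'(x_0)| .
\]
If the first inequality is an equality, then on each nodal interval $z$ consists of two rescaled copies of a model arc, with parameter $X_1$ where $z>0$ and $X_2$ where $z<0$.
\end{prop}

\begin{proof}
Let $I_j=(x_{j-1},x_j)$. We say that $I_j$ has type $i=1$ if $z>0$ there, and type $i=2$ otherwise. In the variable $y=x/\ell_i$, the function $u=|z|/A_i$ solves $-u''=(\mu_i/M_i)g(u)$. Cutting at a maximum point gives two arcs with the same $e$, and with slopes $|z'(x_{j-1})|/c_i$ and $|z'(x_j)|/c_i$.

Let $X^j$ be the midpoint of their two parameters. It has the same $e$ as well. Let $h$ be optimal for $X^j$ and set $\varphi=h(|z|/A_i)$ in $I_j$. Lemma \ref{lem:comp}, the convexity of $\tau$ and the concavity of $J_h$ in $s$ give
\[
|I_j|\ge2\ell_i\tau(X^j),\qquad \int_{I_j}(\varphi')^2-q_z\varphi^2\le\frac2{\ell_i}J_h(X^j)=\frac2{\ell_i}\rho(X^j).
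\]

Let $X_i$ be the mean of the $n$ points $X^j$ of type $i$. Summing over $j$ and applying Lemmas \ref{lem:tau} and \ref{lem:rho}, we obtain the two inequalities. Next, $2nc_is_i$ is the sum of $|z'|$ over the endpoints of the intervals of type $i$. Each of $x_1,\dots,x_{2n-1}$ appears once for each type, whence the formula for $D$. The equality case follows from the strict convexity of $\tau$ and from Lemma \ref{lem:comp}(1).
\end{proof}

Suppose now that $z$ is $L$-periodic and semistable, with exactly $2n\ge2$ zeros per period. Then $x_{2n}=x_0+L$, so that $D=0$ and $\varphi$ is periodic. Hence $2nS\ge Q_z(\varphi)\ge0$, the pair $(X_1,X_2)$ is admissible in \eqref{eq:Lstar}, and
\begin{equation}\label{eq:main}
L\ge n\Lambda\ge nL^\star .
\end{equation}
This proves Theorem \ref{thm:scalar}(2).

If $L=nL^\star$, then $(X_1,X_2)=(X_1^\star,X_2^\star)$, and $z$ is determined up to translation by the equality case. By Proposition \ref{prop:min}, $S=0$, so that $Q_z(\varphi)=0$ and $\lambda(z)=0$. Moreover $\nu_i>0$ for some $i$, so $\mu_i$ vanishes almost everywhere on an interval where $z$ is affine. This proves Theorem \ref{thm:scalar}(3), except for the existence of the critical solution, which comes next.

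\subsection{Construction of the solutions}

\subsubsection{Piecewise-constant coefficients}\label{sec:glue}
Let $(X_1,X_2)\in\T^2$ satisfy $D=0$ and $\nu_1+\nu_2>0$, and let $w_1,w_2$ be the model arcs. As in \cite{GZ}, we glue them into an even $\Lambda$-periodic function:
\[
z(x)=\begin{cases}
\alpha\,w_1(x/\ell_1)&\text{if }0\le x\le\ell_1\tau(X_1),\\
-d\,w_2\big((\Lambda/2-x)/\ell_2\big)&\text{if }\ell_1\tau(X_1)\le x\le\Lambda/2 .
\end{cases}
\]
Since $D=0$, $z$ is $\mathscr C^1$. It solves \eqref{eq:ell} in the patchy medium $(\mu_1^\Lambda,\mu_2^\Lambda)$ with proportions
\begin{equation}\label{eq:shape}
r_1\Lambda=\ell_1R_1,\qquad r_2\Lambda=\ell_2R_2,\qquad r_0\Lambda=(\alpha\nu_1+d\nu_2)/P .
\end{equation}
Changing $\mu_1$ in $\{z<0\}$ or $\mu_2$ in $\{z>0\}$ affects neither the equation nor $q_z$.

Regard $z$ as an $n\Lambda$-periodic solution. Summing \eqref{eq:jacobi} over its $4n$ arcs, we find a bounded function $\theta$ such that
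\begin{equation}\label{eq:sum}
Q_z(\varphi)=S\sum_{x\in[0,n\Lambda),\ z(x)=0}\varphi(x)^2+\int_0^{n\Lambda}(\varphi'-\theta\varphi)^2 .
\end{equation}
Thus $z$ is semistable if $S\ge0$. If $S>0$, the right-hand side vanishes only for $\varphi=0$, and $z$ is linearly stable.

The choice $(X_1^\star,X_2^\star)$ completes the proof of Theorem \ref{thm:scalar}(3). Starting from this pair, keep $s_1,s_2$ fixed and increase $e_1,e_2$ continuously towards $\frac16$. Then $D$ remains zero, $S$ becomes positive by Lemma \ref{lem:comp}(3), and $\Lambda$ takes every value in $(L^\star,+\infty)$ by Lemma \ref{lem:tau}. The value $\Lambda=L/n$ gives the first assertion of Theorem \ref{thm:scalar}(1).

\begin{proof}[Proof of Theorem \ref{thm:line}]
Below, $C$ denotes constants depending only on $\alpha,d,M_1,M_2$. Apply Proposition \ref{prop:average} to $2n+1$ consecutive zeros, and extend $\varphi$ so that it decreases affinely to $0$ on a unit interval at each end. Since $|q_z|\le C$ and $|z'(x_j)|\le C$, the assumption on $z$ gives $S\ge-C/n$, and we have $|D|\le C/n$.

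By Lemmas \ref{lem:tau} and \ref{lem:rho}, the nonnegative function
\[
V(\delta_1,\delta_2)=\inf\{\Lambda\mid D=\delta_1,\ S\ge\delta_2\}
\]
is convex. It is finite near the origin, because we have just found interior points of $\T^2$ with $D=0$ and $S>0$. It is therefore Lipschitz continuous near the origin. For large $n$ this gives $x_{2n}-x_0\ge n\Lambda\ge nL^\star-C$. Enlarging $C$, the bound $x_{2n}-x_0\ge nL^\star-C$ holds for all $n$, and the estimate follows.

For optimality, take the critical solution. It has two zeros per period $L^\star$, and it satisfies the assumption by \eqref{eq:sum} with $S=0$ and $n$ large.
\end{proof}

\subsubsection{With regular coefficients}
We perturb the coefficients in $L^1$ rather than in $L^\infty$, so that every neighborhood of a patchy medium contains smooth media.

\begin{prop}\label{prop:ift}
Let $z$ be a linearly stable, sign-changing, $L$-periodic solution of \eqref{eq:ell}.
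\begin{enumerate}
\item For all coefficients close enough to $(\mu_1,\mu_2)$ in $L^1_\per$, there is a linearly stable $L$-periodic solution with the same number of zeros.
\item There exist $t>0$ and sign-changing $L$-periodic functions $-d<\underline z<z<\overline z<\alpha$ such that
\[
-\underline z''=f(\underline z,x)-t,\qquad -\overline z''=f(\overline z,x)+t,
\]
and such that $z$ is the only $L$-periodic solution of \eqref{eq:ell} between them.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tilde f$ and $\tilde q$ be $f$ and $q$ with coefficients $\tilde\mu$. Consider the map
\[
(\tilde\mu,t,\zeta)\in(L^1_\per)^2\times\R\times W^{2,1}_\per\longmapsto-\zeta''-\tilde f(\zeta,\cdot)-t\in L^1_\per .
\]
As $W^{2,1}_\per$ embeds in $\mathscr C^1$, every $\zeta$ near $z$ has as many zeros as $z$, all simple. By dominated convergence, $(\tilde\mu,\zeta)\mapsto\tilde q_\zeta$ is continuous there with values in $L^1_\per$, and the map above is $\mathscr C^1$. Its derivative in $\zeta$ at $(\mu,0,z)$ is $\mathscr L=-\frac{\mathrm d^2}{\mathrm dx^2}-q_z$, which is invertible.

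The implicit function theorem provides a locally unique zero $\zeta(\tilde\mu,t)$. The principal eigenvalue is continuous with respect to the potential in $L^1_\per$, so (1) follows with $t=0$.

For (2), the maximum principle gives $\partial_t\zeta(\mu,0)=\mathscr L^{-1}1>0$. We take $\underline z=\zeta(\mu,-t)$ and $\overline z=\zeta(\mu,t)$ with $t$ small. A solution lying between them is at distance $O(t)$ from $z$ in $L^\infty$, hence in $W^{2,1}_\per$ by the equation. It equals $z$ by local uniqueness.
\end{proof}

Theorem \ref{thm:scalar} is now proved.

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Clearly (3) implies (2), and (2) implies (1) by Theorem \ref{thm:scalar}. If $L>L^\star$, the solution of Section \ref{sec:glue} is also a linearly stable solution in the medium $(M_1m,M_2m)$ with $m=\mu_1^L/M_1+\mu_2^L/M_2$. We approximate this indicator function in $L^1_\per$ by smooth functions with values in $(0,1)$ and apply Proposition \ref{prop:ift}(1).
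\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
We use the following facts from \cite[Lemma 2.2]{GZ}. For $R>0$ and $\nu\in[\frac12,1)$, the problem $-w''=g(w)$, $w(\pm R)=\nu$ has a unique positive solution. It is even, with $\nu<w<1$ in $(-R,R)$. The slope $\Phi(\nu,R)=w'(-R)$ is a decreasing homeomorphism in $\nu$ from $[\frac12,1)$ onto $(0,\Phi(\frac12,R)]$.

By \eqref{eq:tanh}, $\Phi(\frac12,R)\ge\frac14\tanh R$. Let $R_i=r_iL/\ell_i$ and $P_0=\frac14\min_ic_i\tanh R_i$. For $P\in(0,P_0]$, the relations $c_i\Phi(\nu_i,R_i)=P$ define continuous functions $\nu_i(P)$, with $\nu_i>\frac12$ when $P<P_0$. The quantity $\alpha\nu_1+d\nu_2-Pr_0L$ is positive for small $P$, and negative at $P_0$ by assumption.

At a zero of this quantity we obtain a pair $(X_1,X_2)$ with $D=0$ and $\Lambda=L$ that satisfies \eqref{eq:shape}. It has $S>0$ by \eqref{eq:rhobounds}. We conclude by Section \ref{sec:glue} and Proposition \ref{prop:ift}(1), whose proof does not use the bounds $M_i$.
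\end{proof}

\section{The strongly competitive competition--diffusion system}\label{sec:system}

In this section $L$ and $\omega$ are fixed, and integrals are taken over a period. We set
\[
v_i=A_iu_i,\qquad \kappa=\frac{k\omega}d,\qquad m_1=\mu_1,\quad m_2=\frac{\mu_2}d,\qquad F_i(v)=m_iv\Big(1-\frac v{A_i}\Big).
\]
System \eqref{eq:sys} becomes
\begin{equation}\label{eq:v}
-v_i''=F_i(v_i)-\kappa v_1v_2,\qquad i=1,2 .
\end{equation}
Coexistence states satisfy $v_i\le A_i$ by the maximum principle. With $q_i=m_i(1-2v_i/A_i)$, the principal eigenvalue is the number $\lambda$ for which
\begin{equation}\label{eq:eig}
\begin{cases}
-\psi_1''=(q_1+\lambda)\psi_1-\kappa(v_2\psi_1-v_1\psi_2),\\
-\psi_2''=(q_2+\lambda/d)\psi_2+\kappa(v_2\psi_1-v_1\psi_2)
\end{cases}
\end{equation}
has a positive $L$-periodic solution. This is the eigenproblem of \cite{GZ}, with the components of the eigenfunction multiplied by $\alpha$ and $d$.

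We will use two elementary facts about an $L$-periodic function $v$.
\begin{itemize}
\item[(a)] If $v''\ge-C$, then $|v'|\le CL$.
\item[(b)] If $v>0$ and $v''\le Cv$, then $|v'|\le\sqrt C\,v$. Indeed, $\theta=v'/v$ satisfies $\theta'\le C-\theta^2$ and would otherwise blow up.
\end{itemize}

\subsection{\textit{A priori} estimates and limit of the eigenvalue}

\begin{lem}\label{lem:limit}
Consider a sequence $k\to+\infty$, a sequence of media in $\M_L$ converging weakly-$*$, and corresponding coexistence states $(v_1,v_2)$ with principal eigenvalues $\lambda$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item $(v_1,v_2)\to0$ uniformly, and $\lambda<0$.
\item There is a sign-changing $L$-periodic solution $z$ of \eqref{eq:ell} in the limit medium such that $(v_1,v_2)\to(z^+,z^-)$ uniformly, $v_1-v_2\to z$ in $\mathscr C^1$, and $\lambda\to\lambda(z)$.
\end{enumerate}
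\end{lem}

\begin{proof}
We extract subsequences freely, and $C$ denotes constants independent of the index. Normalize $\Psi=\psi_1+\psi_2$ by $\max\Psi=1$. Then
\begin{equation}\label{eq:Psi}
-\Psi''=q_1\psi_1+q_2\psi_2+\lambda(\psi_1+\psi_2/d).
\end{equation}
Integration gives $|\lambda|\le\max(M_1,M_2)$. We may thus assume that $\lambda\to\bar\lambda$ and that $\Psi\to\bar\Psi$ in $\mathscr C^1$. Let $\eps=\max(\max v_1,\max v_2)$, and assume $\eps\to\bar\eps$.

\emph{Case 1: $k\eps$ is bounded.} Then $\bar\eps=0$, and (b) applies to $v_1,v_2,\psi_1,\psi_2$. Each of these functions is therefore comparable to its maximum. For $\{i,j\}=\{1,2\}$, we test the equation for $\psi_i$ with $v_i$ and the equation for $v_i$ with $\psi_i$. With $d_1=1$ and $d_2=d$, this gives
\[
\frac\lambda{d_i}\int v_i\psi_i=\int v_i^2\Big(\frac{m_i}{A_i}\psi_i-\kappa\psi_j\Big).
\]
If $\lambda\ge0$, we deduce both $k\max\psi_2\le C\max\psi_1$ and $k\max\psi_1\le C\max\psi_2$. This is impossible for large $k$, so (1) holds.

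\emph{Case 2: $k\eps\to+\infty$.} By (a), we may assume that $v_i/\eps\to V_i$ and $v_i/\max v_i\to N_i$ uniformly, with $V_i\le N_i$ and $\max N_i=1$. Integrating \eqref{eq:v}, we get $\int\kappa v_1v_2\le C\max v_i$ for $i=1,2$. Hence $V_1N_2=V_2N_1=0$. In particular $V_1V_2=0$, and each $V_i$ vanishes somewhere.

The functions $(v_1-v_2)/\eps$ are bounded in $W^{2,\infty}$, so they converge in $\mathscr C^1$ to $Z=V_1-V_2$. We have $(V_1,V_2)=(Z^+,Z^-)$ and $\max|Z|=1$. With the limit coefficients,
\[
-Z''=m_1\Big(1-\frac{\bar\eps Z}\alpha\Big)Z^+-m_2\Big(1+\frac{\bar\eps Z}d\Big)Z^- .
\]
The function $Z$ is neither everywhere positive nor everywhere negative, and its zeros are simple. Hence it changes sign.

Let $\bar\psi_i$ be the weak-$*$ limit of $\psi_i$. Dividing \eqref{eq:eig} by $k\eps$ and passing to the limit in distributions, we obtain $Z^-\bar\psi_1=Z^+\bar\psi_2$. Since $\psi_i\ge0$, it follows that $\psi_1\to0$ in $L^1(\{Z<0\})$ and $\psi_2\to0$ in $L^1(\{Z>0\})$. Therefore
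\[
(\psi_1,\psi_2)\to(\bar\Psi\mathbf 1_{Z>0},\ \bar\Psi\mathbf 1_{Z<0})\quad\text{in }L^1_\per .
\]
Equation \eqref{eq:Psi} passes to the limit and gives $-\bar\Psi''-\bar q\bar\Psi=\bar\lambda\sigma(Z)\bar\Psi$, where
\[
\bar q=m_1\Big(1-\frac{2\bar\eps Z}\alpha\Big)\mathbf 1_{Z>0}+m_2\Big(1+\frac{2\bar\eps Z}d\Big)\mathbf 1_{Z<0}.
\]
As $\bar\Psi$ is nonnegative and nonzero, $\bar\lambda$ is the principal eigenvalue of this problem.

If $\bar\eps>0$, then (2) holds with $z=\bar\eps Z$. If $\bar\eps=0$, then $Z$ is a sign-changing eigenfunction with eigenvalue $0$. Hence $\bar\lambda<0$ and (1) holds.
\end{proof}

\subsection{Existence of solutions}

\begin{lem}\label{lem:exist}
In a medium of $\M_L$, let $z,\underline z,\overline z,t$ be as in Proposition \ref{prop:ift}. For all large $k$ there is a coexistence state with $\underline z\le v_1-v_2\le\overline z$.
\end{lem}

\begin{proof}
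The scalar equation
\begin{equation}\label{eq:aux}
-v''=F_1(v)-\kappa v(v-\underline z)
\end{equation}
has the weak subsolution $\underline z^+$ and the supersolution $\alpha$. Let $\underline v_1$ be a periodic solution between them, and set $\overline v_2=\underline v_1-\underline z\ge\underline z^-$. We have $\underline v_1''\ge-C$ and $\int\kappa\underline v_1\overline v_2\le C$. By (a), $(\underline v_1,\overline v_2)\to(\underline z^+,\underline z^-)$ uniformly as $k\to+\infty$. Hence, for large $k$,
\[
-\overline v_2''+\kappa\underline v_1\overline v_2=F_1(\underline v_1)-F_1(\underline z^+)+F_2(\underline z^-)+t\ge F_2(\overline v_2).
\]
Symmetrically, we obtain $\underline v_2\ge\overline z^-$ and $\overline v_1=\underline v_2+\overline z$ with
\[
-\underline v_2''+\kappa\overline v_1\underline v_2=F_2(\underline v_2),\qquad -\overline v_1''+\kappa\overline v_1\underline v_2\ge F_1(\overline v_1).
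\]
All four functions are positive by the strong maximum principle.

Since $\underline v_2\le\overline v_1-\underline z$, the function $\overline v_1$ is a supersolution of \eqref{eq:aux}. If $\theta=\max(\underline v_1/\overline v_1)$ were larger than $1$, then $\theta\overline v_1$ would be a strict supersolution touching $\underline v_1$ from above, which is impossible. Thus $\underline v_1\le\overline v_1$, and likewise $\underline v_2\le\overline v_2$.

The pairs $(\underline v_1,\overline v_2)$ and $(\overline v_1,\underline v_2)$ are therefore ordered sub- and supersolutions of the competitive system \eqref{eq:v}. Monotone iteration (see for instance \cite{Pao}) yields a periodic solution with $\underline v_i\le v_i\le\overline v_i$. It satisfies $\underline z\le v_1-v_2\le\overline z$.
\end{proof}

\subsection{Linear stability for $k$ large}

\begin{proof}[Proof of Theorem \ref{thm:system}]
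(1) The neighborhood in Theorem \ref{thm:scalar}(1) contains a smooth positive medium of $\M_L$. In it, let $z$ be a linearly stable solution with $2n$ zeros per period. We apply Lemma \ref{lem:limit} to the states of Lemma \ref{lem:exist}, along any sequence $k\to+\infty$.

The first alternative is excluded because $v_1\ge\underline z^+$. In the second one, the limit lies between $\underline z$ and $\overline z$, so it is $z$. Hence $\lambda\to\lambda(z)>0$ and $v_1-v_2\to z$ in $\mathscr C^1$. Since the zeros of $z$ are simple, for large $k$ the state is linearly stable and has $2n$ interfaces.

(2) Suppose that the first assertion fails along a sequence $k\to+\infty$ of semistable coexistence states. As $\M_L$ is sequentially weakly-$*$ compact, Lemma \ref{lem:limit} applies, and its first alternative is excluded. The limit $z$ is a semistable sign-changing solution in a medium of $\M_L$. Let $2n\ge2$ be its number of zeros per period. By \eqref{eq:main}, $nL^\star\le L$. By $\mathscr C^1$ convergence, the states eventually have exactly $2n$ interfaces, which is a contradiction.

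If the medium is fixed and positive, the same argument applies, and Theorem \ref{thm:scalar}(3) gives $nL^\star<L$.
\end{proof}

\end{document}
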